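# A short proof that one fifth of the central $L$-values of level one cusp forms do not vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanova and Frolenkov proved that, as $k\to\infty$ through even integers, a proportion at least $1/5-o(1)$ of the primitive forms of level one and weight $2k$ satisfy $L_f(1/2)\ge(\log k)^{-2}$. We give a short proof, which allows any threshold that is $o(1/\log k)$. It uses no hypergeometric or Legendre functions, no contour integration, no symmetric square $L$-functions and no subconvexity bound.

## 1. Introduction

Let $H_{2k}$ be the set of normalized cuspidal Hecke eigenforms of weight $2k$ for $\mathrm{SL}_2(\mathbb Z)$. Write
$$f(z)=\sum_{n\ge1}\lambda_f(n)n^{k-1/2}e^{2\pi inz},\qquad L_f(s)=\sum_{n\ge1}\lambda_f(n)n^{-s}.$$
Throughout, $k\to\infty$ through **even** integers. For odd $k$ all central values vanish.

**Theorem.** *Let $\theta_k>0$ satisfy $\theta_k\log k\to0$. Then*
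$$\liminf_{k\to\infty}\frac{\#\{f\in H_{2k}:L_f(1/2)\ge\theta_k\}}{|H_{2k}|}\ge\frac15 .$$

The case $\theta_k=(\log k)^{-2}$ is the main theorem of Balkanova and Frolenkov [BF, Theorem 1.1].

### Previous work

Iwaniec and Sarnak [IS] obtained the proportion $1/2$ on average over the weight. For a single weight, Luo [L] obtained a positive proportion. The constant $1/5$ of [BF] is, to my knowledge, still the best. I know of two proofs of it.

* The proof in [BF] derives Kuznetsov's exact formula for the twisted second moment by Voronoi summation, and estimates the hypergeometric functions in it by the Liouville–Green method. It evaluates the mollified moments by multiple contour integrals. It removes the harmonic weights by the method of Kowalski and Michel [KM], using mean value estimates for symmetric squares and a subconvexity bound.
* Wei, Yang and Zhao [WYZ] treat Hilbert modular forms, and reach the threshold $(\log k)^{-3/2-\varepsilon}$. They use a regularized relative trace formula, sharp bounds for Legendre functions, and the method of [KM] together with amplification.

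Wei [W] has since rederived Kuznetsov's exact formula by a classical version of the relative trace formula.

### What is new

Each of the three steps of these proofs is replaced by an elementary argument.

1. **The second moment (§3).** We integrate the reproducing kernel over *half* of the imaginary axis in each variable, so nothing needs regularizing. We never evaluate the off-diagonal integrals. Taking absolute values inside them already gives the error term of [BF] in the whole range needed.
2. **The mollifier (§4).** We write it in a basis in which its moments can be read off. The off-diagonal part of the quadratic form is summed by the identity $\sum_{p\mid r}\log p=\log r$ for squarefree $r$.
3. **The harmonic weights (§5).** We prove a transfer principle for arbitrary sets of eigenforms. It follows from one unfolding inequality and the Hecke relations, and involves no $L$-functions.

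The larger threshold is a by-product. We do not improve the constant $1/5$, and we do not recover the other results of [BF] or the generality of [WYZ].

Several ingredients have precedents. Integrating the kernel along the imaginary axis is the relative trace formula of [RR, WYZ, W]. Bounding the kernel termwise is familiar from work on the Bergman kernel, such as [CL]. Our basis is a variant of Selberg's change of variables in the sieve, which is used for mollifiers in [IS, KM]. Wang and Wang [WW] also remove harmonic weights by means of fixed Hecke twists. They do so for a Rankin–Selberg family averaged over the weight, by approximating $L(1,\mathrm{sym}^2f)$ in mean square.

## 2. Notation and standard facts

We regard $\lambda(n)=\lambda_f(n)$ and $L=L_f(1/2)$ as real functions on $H_{2k}$. For a real function $\xi$ on $H_{2k}$ put
$$\mathcal A[\xi]=\sum_{f\in H_{2k}}\omega_f\,\xi(f),\qquad \omega_f=\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle},\qquad \|\xi\|=\mathcal A[\xi^2]^{1/2}.$$
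Here $\langle f,f\rangle$ is the integral of $|f|^2y^{2k-2}\,dx\,dy$ over a fundamental domain. We write $\tau$ for the divisor function, $\varphi$ for Euler's function and $\gamma$ for Euler's constant.

Let $G_\nu$ be a random variable with density $x^{\nu-1}e^{-x}/\Gamma(\nu)$ on $(0,\infty)$. We have $\mathbb E\,G_\nu=\nu$, $\mathbb E\,G_\nu^{-1}=1/(\nu-1)$, and $\log^2x\le x+x^{-1}-2$. Hence
$$\mathbb E\log^2(G_\nu/\nu)\le\frac1{\nu-1}.\tag{1}$$
In particular $G_\nu/\nu\to1$ in probability as $\nu\to\infty$.

We quote only the following facts about modular forms.

**Hecke theory** [IK, Chapter 14]. The set $H_{2k}$ is an orthogonal basis of the cusp forms of weight $2k$, we have $|H_{2k}|\sim k/6$, and
$$\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2).\tag{2}$$
Since $k$ is even, $y^kf(iy)$ is invariant under $y\mapsto1/y$. So Hecke's integral gives
$$L_f(\tfrac12)=\frac{2(2\pi)^k}{\Gamma(k)}\int_1^\infty f(iy)y^k\,\frac{dy}y=2\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}V(n),\qquad V(n)=\mathbb P(G_k\ge2\pi n).\tag{3}$$

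**Petersson's formula** [IK, Chapter 14]. With the trivial bounds $|S(m,n;c)|\le c$ and $|J_{2k-1}(x)|\le(x/2)^{2k-1}/\Gamma(2k)$, it gives
$$\mathcal A[\lambda(m)\lambda(n)]=\delta_{m,n}+O\!\left(\frac{(2\pi)^{2k}(mn)^{k-1/2}}{\Gamma(2k)}\right).\tag{4}$$

**The kernel of a Hecke operator** [Z, Theorem 1]. For $z,z'$ in the upper half-plane,
$$\sum_{f\in H_{2k}}\sqrt l\,\lambda_f(l)\frac{f(z)f(z')}{\langle f,f\rangle}=\frac{2k-1}{4\pi}\sum_{g}\left(\frac{2i\sqrt l}{czz'+az+dz'+b}\right)^{2k}.\tag{5}$$
Here $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ runs over the integer matrices of determinant $l$, up to sign. The series converges absolutely.

**Positivity** (Waldspurger; Kohnen and Zagier [KZ]). We have $L_f(1/2)\ge0$ for all $f\in H_{2k}$. This is also used, tacitly, in [BF].

From elementary number theory we use Mertens' estimate $\prod_{p\le x}(1-1/p)\asymp1/\log x$ and, for fixed $m$, the standard formula
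$$\sum_{q\le x,\ (q,m)=1}\frac{\mu^2(q)}{\varphi(q)}\sim\frac{\varphi(m)}m\log x.\tag{6}$$

## 3. The twisted moments

Put $t_l=\sqrt l\,\lambda(l)$ and $\kappa=e^\gamma k/(2\pi)$.

**Proposition 1.** *Fix $\eta,\varepsilon>0$. Uniformly for $l\le k^{1/2-\eta}$,*
$$\mathcal A[t_lL]=2+O(e^{-k}),\qquad \mathcal A[t_lL^2]=4\tau(l)\log\frac{\kappa}{\sqrt l}+O\big(l^{1+\varepsilon}k^{-1/2}\big).$$

*Proof.* We have
$$\sum_n n^{k-1}V(n)=\mathbb E\sum_{n\le G_k/2\pi}n^{k-1}\le\mathbb E\Big(\frac{G_k}{2\pi}\Big)^k=\frac{\Gamma(2k)}{(2\pi)^k\Gamma(k)},$$
and $0\le 1-V(l)\le(2\pi l)^k/\Gamma(k)$. So (3) and (4) give $\mathcal A[t_lL]=2+O\big((2\pi l)^k/\Gamma(k)\big)$. This proves the first formula.

For the second, square the integral in (3) and apply (5) with $z=iy_1$, $z'=iy_2$. Substitute $y_1=e^{v+u}$, $y_2=e^{v-u}$, so that $dy_1dy_2/(y_1y_2)=2\,du\,dv$. The result is
$$\mathcal A[t_lL^2]=\frac4B\iint_{|u|\le v}\sum_g h_g\,du\,dv,\qquad h_g=\left(\frac{2\sqrt l}{ae^u+de^{-u}+i(ce^v-be^{-v})}\right)^{2k},\tag{7}$$
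where
$$B=\frac{4^k\,\Gamma(k)^2}{2\,\Gamma(2k)}=\int_{\mathbb R}\frac{dv}{\cosh^{2k}v}\asymp k^{-1/2}.$$
Since $ad-bc=l$, we have the exact identity
$$|h_g|=\Big(1+\frac{R}{4l}\Big)^{-k},\qquad R=(ae^u-de^{-u})^2+(ce^v+be^{-v})^2.\tag{8}$$

We divide the matrices into four classes. In the first we sum before integrating. In the others the sum and integral converge absolutely, as the bounds will show.

**(i) $c=0$.** We may take $a,d>0$ with $ad=l$, and $b$ is arbitrary. The Lipschitz formula
$$\sum_{b\in\mathbb Z}(x-ib)^{-2k}=\frac{(2\pi)^{2k}}{\Gamma(2k)}\sum_{n\ge1}n^{2k-1}e^{-2\pi nx},$$
applied with $x=ay_1+dy_2$, gives
$$\sum_b h_g=\frac{4^k}{\Gamma(2k)}\sum_{n\ge1}\frac1n\,(2\pi nay_1)^ke^{-2\pi nay_1}\,(2\pi ndy_2)^ke^{-2\pi ndy_2}.$$
Integrating over $y_1,y_2\ge1$, we find that the pair $(a,d)$ contributes to (7) exactly
$$4\sum_{n\ge1}\frac{V(an)V(dn)}n=4\,\mathbb E\sum_{n\le X}\frac1n,\qquad X=\frac1{2\pi}\min\Big(\frac{G_k}a,\frac{G_k'}d\Big),$$
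where $G_k'$ is an independent copy of $G_k$. For all $X>0$ we have $\sum_{n\le X}1/n=\log X+\gamma+O(1/X)$. Also $\mathbb E\,X^{-1}\ll l/k\le k^{-1/2}$. By (1), replacing $G_k$ and $G_k'$ by $k$ changes $\mathbb E\log X$ by $O(k^{-1/2})$. So the contribution is
$$4\log\frac{\kappa}{\max(a,d)}+O(k^{-1/2}).$$

**(ii) $a=d=0$.** We may take $b>0>c$ with $b|c|=l$. As $k$ is even, $h_g=\cosh^{-2k}(v-v_0)$ with $v_0=\frac12\log(b/|c|)$. The contribution of $g$ is
$$\frac8B\int_{\mathbb R}\frac{\max(v_0+v,0)}{\cosh^{2k}v}\,dv=8\max(v_0,0)+O(k^{-1/2})=4\log\frac{\max(b,|c|)}{|c|}+O(k^{-1/2}).$$
Here we used $\int|v|\cosh^{-2k}v\,dv\le\int|v|(1+v^2)^{-k}dv=1/(k-1)$.

Both classes are indexed by the factorizations of $l$, and the maxima cancel. Together they contribute
$$4\sum_{d\mid l}\log\frac\kappa d+O\big(\tau(l)k^{-1/2}\big)=4\tau(l)\log\frac\kappa{\sqrt l}+O\big(\tau(l)k^{-1/2}\big).$$

**(iii) $0<ad<l$.** Put $n=ad$, so that $-bc=l-n$. For suitable real $u_0,v_0$,
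$$R=4n\sinh^2(u-u_0)+4(l-n)\sinh^2(v-v_0).$$
Since $|\sinh x|\ge|x|$, identity (8) gives
$$\iint_{\mathbb R^2}|h_g|\,du\,dv\le\iint_{\mathbb R^2}\Big(1+\frac nl u^2+\frac{l-n}lv^2\Big)^{-k}du\,dv=\frac{\pi}{k-1}\cdot\frac l{\sqrt{n(l-n)}}.$$
Each $n$ arises from $2\tau(n)\tau(l-n)\ll l^\varepsilon$ matrices, and $\sum_{0<n<l}(n(l-n))^{-1/2}\ll1$. So this class contributes $O(l^{1+\varepsilon}/(Bk))=O(l^{1+\varepsilon}k^{-1/2})$.

**(iv) All other matrices.** Here $c\ne0$ and $(a,d)\ne(0,0)$. We claim that $R\ge1/(2l)$ whenever $|u|\le v$.

* If $ad\ge l$, then $bc\ge0$, so $|ce^v+be^{-v}|\ge e^v\ge1$.
* If $ad<0$, then $|ae^u-de^{-u}|\ge2$.
* If $ad=0$, then $|ae^u-de^{-u}|\ge e^{-v}$, which suffices when $e^{2v}\le2l$. When $e^{2v}>2l$, use $|b|\le l$ to get $|ce^v+be^{-v}|\ge e^v/2$, so that $R\ge1/2$.

Put $N=a^2+b^2+c^2+d^2$. Then
$$4l+R=2l+a^2e^{2u}+d^2e^{-2u}+c^2e^{2v}+b^2e^{-2v}\ge\max(e^{2v},\,Ne^{-2v}).$$
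Thus $(4l+R)^7\ge(e^{2v})^4(Ne^{-2v})^3=e^{2v}N^3$, and (8) gives
$$|h_g|\le\Big(1+\frac1{8l^2}\Big)^{7-k}(4l)^7\,e^{-2v}N^{-3}.$$
Both $\iint_{|u|\le v}e^{-2v}du\,dv$ and $\sum_{\mathbb Z^4\setminus\{0\}}N^{-3}$ converge. Since $k/l^2\ge k^{2\eta}$, this class contributes $O\big(k^4\exp(-k^{2\eta}/16)\big)$, which is negligible. ∎

## 4. The mollifier

**Proposition 2.** *Let $\theta_k$ be as in the Theorem, and let $S=\{f\in H_{2k}:L_f(1/2)\ge\theta_k\}$. For every fixed $m\ge1$,*
$$\liminf_{k\to\infty}\mathcal A[\mathbf 1_S\,\lambda(m)^2]\ge\frac15.$$

*Proof.* Fix $0<\Delta<1/4$ and put $Q=k^\Delta$. Implied constants in this proof may depend on $m$, $\Delta$ and $\varepsilon$.

**Step 1: two linear functionals.** We work in the Hecke algebra of formal finite sums $x=\sum x_lt_l$. In accordance with (2), $t_1=1$ and $t_at_b=\sum_{d\mid(a,b)}d\,t_{ab/d^2}$. Define
$$\alpha(x)=\sum_l x_l,\qquad\beta_s(x)=\sum_l x_l\,\tau(l)\,l^{-s/2},\qquad|x|_*=\sum_l l\,|x_l|.$$
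All three are multiplicative on products of elements that involve disjoint sets of primes. If $x$ is supported on $l\le k^{1/2-\eta}$, Proposition 1 gives
$$\mathcal A[xL]=2\alpha(x)+O(|x|_*e^{-k}),\qquad\mathcal A[xL^2]=4\,\frac{d}{ds}\big(\kappa^s\beta_s(x)\big)\Big|_{s=0}+O\big(|x|_*k^{-1/2+\varepsilon}\big).\tag{9}$$

**Step 2: the mollifier.** Let $\mathcal Q$ be the set of squarefree $q\le Q$ coprime to $m$. Put
$$M=D\sum_{q\in\mathcal Q}U_q,\qquad U_q=\prod_{p\mid q}\frac{2-t_p}{p-1},\qquad D=\prod_{p\mid m}\frac{p+1-t_p}{p}.$$
Thus $D$ is the reciprocal of the Euler factors of $L$ at the primes dividing $m$. Also put $w=t_m^2/m=\lambda(m)^2$ and $\rho=\varphi(m)/m$.

We have
$$(p+1-t_p)\,t_{p^j}=(p+1)t_{p^j}-t_{p^{j+1}}-p\,t_{p^{j-1}},$$
where the last term is absent if $j=0$. The functional $\alpha$ sends this element to $p$ if $j=0$ and to $0$ otherwise. The functional $\beta_0$ sends it to $p-1$ for every $j\ge0$. Hence, if $x$ involves only primes dividing $m$, then $\alpha(Dx)=x_1$ and $\beta_0(Dx)=\rho\,\alpha(x)$. The coefficient of $t_1$ in $w$ is $1$, so
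$$\alpha(wD)=1,\qquad\beta_0(wD^2)=\rho.\tag{10}$$

Next, $U_p^2=(p+4-4t_p+t_{p^2})/(p-1)^2$. Therefore
$$\alpha(U_p)=\frac1{p-1},\qquad\alpha(U_p^2)=\frac{p+1}{(p-1)^2},\tag{11}$$
and the Taylor expansions at $s=0$ begin
$$\beta_s(U_p)=\frac{s\log p}{p-1}+\cdots,\qquad\beta_s(U_p^2)=\frac1{p-1}\Big(1+\frac{s\log p}{p-1}+\cdots\Big).\tag{12}$$

Finally, $|U_p|_*\le4$ and $|U_p^2|_*\le18$. So $|U_qU_r|_*\ll k^\varepsilon$ for $q,r\in\mathcal Q$, and both $|wM|_*$ and $|wM^2|_*$ are $O(Q^2k^\varepsilon)$. The elements $wM$ and $wM^2$ are supported on $l\le m^4Q^2$. As $2\Delta<1/2$, formulas (9) apply to them with error terms $o(1)$.

**Step 3: three moments.** We claim that
$$\mathcal A[wLM]\sim2\rho\Delta\log k,\qquad\mathcal A[wLM^2]\ll\log^3k,\qquad\mathcal A[wL^2M^2]\sim4\rho^2(\Delta+\Delta^2)\log^2k.\tag{13}$$

By (10) and (11), $\alpha(wM)=\sum_{q\in\mathcal Q}1/\varphi(q)$. So the first claim follows from (6). The second holds because the numbers in (11) are positive, so that
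$$|\alpha(wM^2)|\ll\sum_{q,r\in\mathcal Q}\alpha(U_qU_r)\le\prod_{p\le Q}\Big(1+\frac2{p-1}+\frac{p+1}{(p-1)^2}\Big)\ll\log^3k.$$

For the third, let $C(q,r)$ be the derivative at $s=0$ of
$$\kappa^s\beta_s(wD^2U_qU_r)=\kappa^s\beta_s(wD^2)\prod_{p\mid(q,r)}\beta_s(U_p^2)\prod_{p\,\|\,qr}\beta_s(U_p).$$
Every factor in the last product vanishes at $s=0$. So $C(q,r)=0$ unless that product has at most one factor. In the remaining cases (10) and (12) give
$$C(q,q)=\frac\rho{\varphi(q)}\Big(\log k+\sum_{p\mid q}\frac{\log p}{p-1}+O(1)\Big),\qquad C(r/p,r)=C(r,r/p)=\frac{\rho\log p}{\varphi(r)}\quad(p\mid r).$$
The sum over $p\mid q$ is at most the number of prime factors of $q$, which is $o(\log k)$ uniformly for $q\le Q$. Since $\sum_{p\mid r}\log p=\log r$, we obtain
$$\sum_{q,r\in\mathcal Q}C(q,r)=(\rho+o(1))\log k\sum_{q\in\mathcal Q}\frac1{\varphi(q)}+2\rho\sum_{r\in\mathcal Q}\frac{\log r}{\varphi(r)}\sim\rho^2\big(\log k\log Q+\log^2Q\big),$$
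by (6) and partial summation. This proves (13).

**Step 4: Cauchy–Schwarz.** We have $w\ge0$ and $L\ge0$ everywhere, and $L<\theta_k$ outside $S$. Also $\mathcal A[w]\to1$ by (4). Hence
$$\mathcal A[(1-\mathbf 1_S)\,wLM]^2\le\theta_k\,\mathcal A[w]\,\mathcal A[wLM^2]\ll\theta_k\log^3k=o(\log^2k).$$
So $\mathcal A[\mathbf 1_SwLM]\sim2\rho\Delta\log k$, and
$$\mathcal A[\mathbf 1_Sw]\ge\frac{\mathcal A[\mathbf 1_SwLM]^2}{\mathcal A[wL^2M^2]}=\frac{\Delta}{1+\Delta}+o(1).$$
Now let $\Delta$ increase to $1/4$. ∎

## 5. Removing the harmonic weights

The Theorem follows from Proposition 2 and the next statement, with $\sigma=1/5$.

**Proposition 3.** *Let $S=S_k\subseteq H_{2k}$ be arbitrary subsets, and let $\sigma\ge0$. Suppose that $\liminf_k\mathcal A[\mathbf 1_S\lambda(m)^2]\ge\sigma$ for every fixed $m\ge1$. Then $\liminf_k|S|/|H_{2k}|\ge\sigma$.*

Put $K=k/(2\pi)$ and
$$W(X)=\frac1X\sum_{n\le X}\mathcal A[\mathbf 1_S\lambda(n)^2].$$
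We first bound $|S|$ from below in terms of $W(X)$ with $X\ge K$. We then use multiplicativity to bound $W(X)$ from below.

**Lemma 4.** *The following hold with absolute implied constants.*

*(a) For $N\ge1$ and real numbers $x_n$,*
$$\Big\|\sum_{n\le N}x_n\lambda(n)\Big\|^2\ll\Big(1+\frac Nk\Big)\sum_{n\le N}x_n^2.$$

*(b) For fixed $1<s\le2$, as $k\to\infty$,*
$$(1-o(1))\,K\int_1^\infty W(TK)\,\frac{dT}{T^s}\le\Big(\frac3{\pi(s-1)}+O(1)\Big)|S|.$$

Part (a) is the classical large sieve for Fourier coefficients. Both parts come from the same inequality.

*Proof.* For a measurable $\psi\ge0$ on $(0,\infty)$, consider the incomplete Eisenstein series
$$E_\psi(z)=\psi(y)+\sum_{c\ge1}\ \sum_{(d,c)=1}\psi\Big(\frac y{|cz+d|^2}\Big),\qquad z=x+iy.$$
It is $\mathrm{SL}_2(\mathbb Z)$-invariant, so its supremum may be computed on $y\ge1/2$. For any cusp form $F$ of weight $2k$, unfolding gives
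$$\int_0^\infty\!\!\int_0^1\psi(y)\,|F(z)|^2y^{2k-2}\,dx\,dy\le\langle F,F\rangle\,\sup E_\psi .$$
Take $F=\sum_f\omega_f\xi(f)f$, with $\xi$ real. Its $n$th Fourier coefficient is $n^{k-1/2}\mathcal A[\xi\lambda(n)]$. Apply Parseval's identity on the left and orthogonality on the right, and cancel the factor $\Gamma(2k-1)/(4\pi)^{2k-1}$. With $G=G_{2k-1}$, we get
$$\sum_{n\ge1}\mathcal A[\xi\lambda(n)]^2\ \mathbb E\,\psi\Big(\frac G{4\pi n}\Big)\le\|\xi\|^2\,\sup E_\psi.\tag{14}$$

(a) Let $\psi$ be the indicator function of $[1/T,\infty)$, where $T=1+4\pi N/k$. Counting the pairs with $|cz+d|^2\le Ty$ gives, for $y\ge1/2$,
$$E_\psi(z)\le1+\sqrt{T/y}\,\big(2\sqrt{Ty}+1\big)\ll T.$$
For $n\le N$, the expectation in (14) is at least $\mathbb P(G\ge k)\gg1$. Hence $\sum_{n\le N}\mathcal A[\xi\lambda(n)]^2\ll T\|\xi\|^2$. For $\xi=\sum_{n\le N} x_n\lambda(n)$ this gives
$$\|\xi\|^2=\sum_{n\le N}x_n\,\mathcal A[\xi\lambda(n)]\ll\Big(T\sum_{n\le N}x_n^2\Big)^{1/2}\|\xi\|,$$
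which proves (a).

(b) Let $\psi(y)=\min(1,y)^s$. For $c\ge1$, the function $d\mapsto y^s|cz+d|^{-2s}$ on $\mathbb R$ is unimodal. Its maximum is $(c^2y)^{-s}$ and its integral is at most $\pi y^{1-s}c^{1-2s}$. By Möbius inversion and comparison of sums with integrals, its sum over the integers $d$ coprime to $c$ is at most
$$\pi y^{1-s}\frac{\varphi(c)}{c^{2s}}+O\Big(\frac{\tau(c)}{(c^2y)^s}\Big).$$
Summing over $c$, with $y\ge1/2$, we obtain
$$\sup E_\psi\le\pi\,2^{s-1}\frac{\zeta(2s-1)}{\zeta(2s)}+O(1)=\frac3{\pi(s-1)}+O(1).$$
Also $\psi(y_1y_2)\ge\psi(y_1)\psi(y_2)$, and $\mathbb E\,\psi(G/2k)\to1$ by (1). So, uniformly in $n$,
$$\mathbb E\,\psi\Big(\frac G{4\pi n}\Big)\ge(1-o(1))\,\psi\Big(\frac Kn\Big)=(1-o(1))\,s\int_1^\infty\mathbf 1_{n\le TK}\,\frac{dT}{T^{s+1}}.$$
Taking $\xi$ in (14) to be the indicator function of a single form $f$ gives
$$\omega_f\sum_{n\ge1}\lambda_f(n)^2\,\mathbb E\,\psi\Big(\frac G{4\pi n}\Big)\le\sup E_\psi.$$
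Insert the two preceding estimates and sum over $f\in S$. Since $s>1$, this proves (b). ∎

**Lemma 5.** *Under the hypothesis of Proposition 3, $\liminf_kW(TK)\ge\sigma$ for every fixed $T\ge1$.*

*Proof.* Put $X=TK$. Fix $Z\ge2$ and let $\delta=\prod_{p\le Z}(1-1/p)$. Call a positive integer *smooth* if all its prime factors are at most $Z$, and *rough* if they all exceed $Z$. Every $n$ is uniquely the product of a smooth $m$ and a rough $b$. Therefore
$$W(X)=\sum_{m\text{ smooth}}\frac1X\,\mathcal A[\mathbf 1_S\lambda(m)^2R_m],\qquad R_m=\sum_{\substack{b\le X/m\\ b\text{ rough}}}\lambda(b)^2,\tag{15}$$
and all the terms are non-negative.

Fix a smooth $m$ and put $Y=X/m$. By (2), $\lambda(b)^2=\sum_{d\mid b}\lambda(d^2)$. So
$$R_m=\sum_{d\le Y}r_d\,\lambda(d^2),$$
where $r_d$ is the number of rough $b\le Y$ divisible by $d$. We have $r_1\sim\delta Y$ as $k\to\infty$. Moreover $r_d=0$ for $1<d\le Z$, and $r_d\le Y/d$ always.

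By Lemma 4(a) with $N=4J^2$, the part of this sum with $J<d\le2J$ has norm $O\big(Y(J^{-1/2}+(J/k)^{1/2})\big)$. Summing over $J=2^jZ<Y$ with $j\ge0$, and using $Y/k\le T/m$, we get
$$\|R_m-r_1\|\ll Y\big(Z^{-1/2}+(T/m)^{1/2}\big).$$
Lemma 4(a) also gives $\|\lambda(m)^2\|=\|\sum_{d\mid m}\lambda(d^2)\|\ll\tau(m)$ once $k\ge m^2$. By Cauchy–Schwarz and the hypothesis,
$$\liminf_{k\to\infty}\frac1X\,\mathcal A[\mathbf 1_S\lambda(m)^2R_m]\ge\frac{\sigma\delta}m-C\,\frac{\tau(m)}m\Big(Z^{-1/2}+(T/m)^{1/2}\Big),$$
where $C$ is an absolute constant.

Fix $m_0\ge1$. Discard the terms with $m\le m_0$ in (15), and apply Fatou's lemma to the rest. The sums of $1/m$ and of $\tau(m)/m$ over all smooth $m$ are $\delta^{-1}$ and $\delta^{-2}$ respectively. Hence
$$\liminf_{k\to\infty}W(TK)\ge\sigma-\sigma\delta\sum_{m\le m_0}\frac1m-\frac{C}{\delta^2\sqrt Z}-C\sqrt T\sum_{m>m_0}\frac{\tau(m)}{m^{3/2}}.$$
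The left side does not depend on $Z$ or $m_0$, and $\delta\asymp1/\log Z$. Let $Z\to\infty$, and then let $m_0\to\infty$. ∎

*Proof of Proposition 3.* Fix $1<s\le2$. By Lemma 5 and Fatou's lemma,
$$\liminf_{k\to\infty}\int_1^\infty W(TK)\,\frac{dT}{T^s}\ge\frac\sigma{s-1}.$$
Lemma 4(b) now gives
$$\liminf_{k\to\infty}\frac{|S|}K\ge\frac{\sigma}{3/\pi+O(s-1)}.$$
Let $s\to1$. Since $\pi K/3=k/6\sim|H_{2k}|$, we obtain $\liminf_k|S|/|H_{2k}|\ge\sigma$. ∎

This completes the proof of the Theorem.
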